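\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Cantor}{{\{0,1\}^\omega}}
\newcommand{\words}{\{0,1\}^*}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\name}[1]{\textsc{#1}}

\title{Faithful $\T^\omega$-representations of compact sets\\ without dyadic subbases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pauly and Tsuiki proved that the compact subsets of a computably compact computable metric space have a faithful representation by sequences over $\T=\{0,1,\bot\}$: subsets are named by filling in digits, and every name of an $n$-point set has exactly $n$ entries $\bot$. We give a short, elementary proof of this theorem, valid for all computable metric spaces. A compact set is turned into a binary tree by cutting it along spheres that miss it. The two sides of a cut overlap until such a sphere has been found.
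\end{abstract}

\section{Introduction}

Computable analysis usually names its objects by infinite binary sequences \cite{weihrauch}. Sequences over \name{Plotkin}'s $\T=\{0,1,\bot\}$ \cite{plotkin} offer one more possibility, which is to leave an entry undecided forever. \name{Pauly} and \name{Tsuiki} \cite{pt} use such entries to name compact sets, so that deciding an entry amounts to passing to a subset. We recall their notions. We write $p\preceq q$ if $q$ arises from $p$ by replacing some entries $\bot$ by digits. A $\T^\omega$-representation of the space $\K(\X)$ of compact sets, or of $\K(\X)\setminus\{\emptyset\}$, is always required to be computably equivalent to the standard representation (see Section~\ref{sec:notation}).

\begin{definition}[{\cite[Definitions 2--4]{pt}}]\label{def:faithful}
A $\T^\omega$-representation $\psi$ of $\K(\X)\setminus\{\emptyset\}$ is \emph{hereditary} if all $p\in\dom(\psi)$ satisfy
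\[
\{\psi(q)\mid p\preceq q\in\dom(\psi)\}=\{B\in\K(\X)\mid \emptyset\neq B\subseteq\psi(p)\}.
\]
It is \emph{faithful} if, in addition, whenever $\psi(p)$ is finite,
\begin{itemize}
\item[(F1)] exactly $|\psi(p)|-1$ entries of $p$ are $\bot$, and
\item[(F2)] every $q\in\Cantor$ with $p\preceq q$ belongs to $\dom(\psi)$.
\end{itemize}
A $\T^\omega$-representation $\widehat\psi$ of $\K(\X)$ is \emph{faithful} if it has the form $\widehat\psi(\bot p)=\psi(p)$ and $\widehat\psi(0p)=\widehat\psi(1p)=\emptyset$ for a faithful $\psi$.
\end{definition}

The main theorem of \cite{pt} states that $\K(\X)$ has a faithful $\T^\omega$-representation whenever $\X$ is a computably compact computable metric space. The proof given there is the only one we know of. It constructs a proper computable dyadic subbase with the computable Baire category theorem, following \name{Tsukamoto} \cite{tsukamoto}. It then invokes the theory of the associated domain \cite{tt} and enlarges the base of that domain to a decidable poset. Finally, it describes compact sets by refining covers within this poset, and merges the paths that lead to the same point.

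We prove the theorem without any of these steps, and without assuming that $\X$ is compact. For each basic point $c$ and rational $r>0$, we cover the space by the two overlapping closed sets
\[
\{x\mid d(x,c)\le 2r\}\qquad\text{and}\qquad\{x\mid d(x,c)\ge r\}.
\]
Given a compact set $A$, we search for a sphere around $c$, of radius between $r$ and $2r$, that misses $A$. If we find one, we shrink the two sets until they meet only in this sphere. The search may run forever, but nothing has to wait for it, because a closed set given by negative information may shrink at any time. If $A$ is finite, then all searches succeed. Each point of $A$ then lies on just one side of each cut, and so has just one binary address.

Section~\ref{sec:trees} reproves the coding of pruned trees from \cite[Section~3]{pt}, the one ingredient we take over from that paper. Section~\ref{sec:cuts} carries out the construction just described, and Section~\ref{sec:main} combines the two. Section~\ref{sec:choice} recovers the reduction between finite choice principles that motivated \cite{pt}.

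The construction has several precursors. \name{Le Roux} and \name{Pauly} \cite[Proposition~1.9]{lp} label a binary tree with closed balls and extract, from a set of at most $n$ points, a subtree with at most $n$ paths; their algorithm needs $n$. Our map $\delta$ below is a representation with compact fibres, of the kind studied by \name{Weihrauch} \cite{weihrauch03}. Reading digits off balls with well-chosen radii is done by \name{Hoyrup} and \name{Rojas} \cite{hr}, whose spheres are null sets, and in \cite{tsukamoto,pt}. Searching for clopen pieces of a zero-dimensional compact set is also standard, see e.g.~\cite[Proposition~3.15]{bcr}. What we add is to let the radii depend on the input and to allow their search to fail, while $\delta$ stays fixed.

\section{Notation and Fundamentals}\label{sec:notation}

\subsection{Sequences and trees}

For $a,b\in\T$, let $a\preceq b$ mean that $a\in\{\bot,b\}$. The order on $\T^\omega$ is the pointwise one. We write $u|_n=u(0)\cdots u(n-1)$ for the prefix of $u$ of length $n$. A \emph{tree} is a prefix-closed set $T\subseteq\words$, and $[T]\subseteq\Cantor$ is the set of its infinite paths. A tree is \emph{pruned} if each of its vertices has a child in it. In that case every vertex lies on a path.

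\subsection{Background on represented spaces}

We use the standard notions \cite{weihrauch,pauly}, and need only their definitions. To \emph{recognize} a property means to accept in finite time if it holds, and never to accept otherwise. Enumerations may be finite or empty.

Throughout, $\X=(X,d,\alpha)$ is a computable metric space: the sequence $\alpha$ is dense, and the reals $d(\alpha(i),\alpha(j))$ are uniformly computable. The standard names are as follows, where a \emph{procedure} is a program together with an oracle.
\begin{itemize}
\item A (Cauchy) name of $x\in\X$ provides, for each $k$, some $j$ with $d(x,\alpha(j))<2^{-k}$.
\item A name of an open set $U\in\Op(\X)$ is a procedure that recognizes $x\in U$, given $x\in\X$.
\item A name of a compact set $A\in\K(\X)$ is a procedure that recognizes $A\subseteq U$, given $U\in\Op(\X)$.
\item A name of $p\in\T^\omega$ enumerates the pairs $(n,p(n))$ with $p(n)\ne\bot$. So a machine outputs $p$ by writing its digits in any order, and the entries that it never writes are $\bot$.
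\end{itemize}
From $j\in\N$ and $\rho\in\Q$ we can compute the open sets $\{x\mid d(x,\alpha(j))<\rho\}$ and $\{x\mid d(x,\alpha(j))>\rho\}$. From an enumeration of open sets we can compute their union.

A \emph{$\T^\omega$-representation} of a represented space $\mathbf{Y}$ is a computable partial map $\psi:\subseteq\T^\omega\to\mathbf{Y}$ such that from any standard name of $y\in\mathbf{Y}$ we can compute some $p$ with $\psi(p)=y$. As in \cite{pt}, this $p$ may depend on the given name of $y$.

\section{$\T^\omega$-codes of pruned trees}\label{sec:trees}

Via a computable bijection between $\N$ and $\words$, we index the entries of $p\in\T^\omega$ by binary words. We read $p(w)$ as the direction to be taken at $w$, where $\bot$ permits both, and set
\[
[p]=\{u\in\Cantor\mid \forall n\ \ p(u|_n)\preceq u(n)\}.
\]
If $p\preceq q$, then $[q]\subseteq[p]$. If no entry of $q$ is $\bot$, then $[q]$ is a singleton.

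\begin{definition}
We call $p\in\T^\omega$ a \emph{code} of a non-empty pruned tree $T$ if, for all $w\in\words$ and $i\in\{0,1\}$,
\[
p(w)=\bot\ \Rightarrow\ w0,w1\in T
\qquad\text{and}\qquad
p(w)=i\ \Rightarrow\ w(1-i)\notin T.
\]
\end{definition}

\begin{lemma}[{cf.~\cite[Section~3]{pt}}]\label{lem:code}
Let $T$ be a non-empty pruned tree.
\begin{enumerate}
\item[(1)] From an enumeration of $\words\setminus T$ we can compute a code of $T$.
\item[(2)] If $p$ is a code of $T$, then $[p]=[T]$. If moreover $T$ has $k<\infty$ paths, then exactly $k-1$ entries of $p$ are $\bot$.
\item[(3)] Let $p$ be a code of $T$, and $p'$ a code of $T'\subseteq T$. Put $q(w)=p(w)$ if $p(w)\ne\bot$, and $q(w)=p'(w)$ otherwise. Then $q$ is a code of $T'$, and $p\preceq q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each $w$, wait until a child of $w$ is enumerated. If the first one is $w(1-i)$, write $i$ at position $w$.

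(2) As $T$ is pruned, a vertex $w\in T$ satisfies $wi\in T$ iff $p(w)\preceq i$. Induction along $u$ gives $u\in[p]\Leftrightarrow u\in[T]$. Next, $p(w)=\bot$ holds precisely if $w$ has two children in $T$. So the number of entries $\bot$ at words of length $n$ equals the increase in the number of vertices from level $n$ to level $n+1$. Level $0$ has one vertex, and all sufficiently high levels have $k$.

(3) If $q(w)=\bot$, then $p'(w)=\bot$, so $w0,w1\in T'$. If $q(w)=i$, then $p(w)=i$ or $p'(w)=i$, and both imply $w(1-i)\notin T'$.
\end{proof}

\section{Cutting compact sets along spheres}\label{sec:cuts}

Let $(c_n,r_n)_{n\in\N}$ effectively list all pairs of a point $\alpha(j)$ and a positive rational, and let $d_n(x)=d(x,c_n)$. We abbreviate $\{x\in X\mid d_n(x)\le\rho\}$ by $\{d_n\le\rho\}$, and likewise for other relations.

\begin{definition}
A \emph{cutting} is a partial function $s:\subseteq\N\to\Q$ with $r_n\le s(n)\le 2r_n$ for all $n\in\dom(s)$. It determines the closed sets
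\begin{align*}
F^s_{n,0}&=\{d_n\le 2r_n\}, & F^s_{n,1}&=\{d_n\ge r_n\} && \text{for } n\notin\dom(s),\\
F^s_{n,0}&=\{d_n\le s(n)\}, & F^s_{n,1}&=\{d_n\ge s(n)\} && \text{for } n\in\dom(s).
\end{align*}
For a finite or infinite binary sequence $w$, let $F^s(w)=\bigcap_{n<|w|}F^s_{n,w(n)}$. For compact $A\subseteq X$, let
\[
T(A,s)=\{w\in\words\mid A\cap F^s(w)\ne\emptyset\}.
\]
\end{definition}

Since $F^s_{n,0}\cup F^s_{n,1}=X$, the set $T(A,s)$ is a pruned tree, which is non-empty iff $A$ is. Extending $s$ can only shrink the sets $F^s_{n,i}$. Hence
\begin{equation}\label{eq:mono}
T(B,t)\subseteq T(A,s)\qquad\text{whenever $B\subseteq A$ and $t$ extends $s$.}
\end{equation}
We use the nowhere defined cutting $\emptyset$ to interpret the paths of all these trees: for $u\in\Cantor$, let $\delta(u)=x$ iff $x\in F^\emptyset(u)$.

\begin{lemma}\label{lem:delta}
This defines a computable partial function $\delta:\subseteq\Cantor\to\X$. Every path $u$ of $T(A,s)$ lies in $\dom(\delta)$ and satisfies $\delta(u)\in F^s(u)$. Moreover, $\delta([T(A,s)])=A$.
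\end{lemma}

\begin{proof}
Let $x\in F^\emptyset(u)$. Given $k$, search for some $n$ with $r_n<2^{-k-1}$ and $u(n)=0$. There is one, since by density some $n$ has $d_n(x)<r_n<2^{-k-1}$, which rules out $u(n)=1$. Whichever $n$ is found, $d(x,c_n)\le 2r_n<2^{-k}$. This computes a Cauchy name of $x$ from $u$ alone. In particular, $x$ is unique.

If $u$ is a path of $T(A,s)$, the compact sets $A\cap F^s(u|_n)$ are non-empty and decreasing. So $A\cap F^s(u)$ contains a point, which is $\delta(u)$ because $F^s(u)\subseteq F^\emptyset(u)$. Conversely, each $x\in A$ lies in $F^s(u)$ for some $u\in\Cantor$, and this $u$ is a path with $\delta(u)=x$.
\end{proof}

\begin{definition}
A cutting $s$ \emph{avoids} $A$ if $A\subseteq\{d_n\ne s(n)\}$ for all $n\in\dom(s)$. It \emph{fits} $A$ if it avoids $A$ and, in case $A$ is finite, is total.
\end{definition}

\begin{lemma}\label{lem:fit}
Let $A\subseteq X$ be compact.
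\begin{enumerate}
\item[(1)] If $A$ is finite and $s$ fits $A$, then $T(A,s)$ has exactly $|A|$ paths.
\item[(2)] From a name of $A\in\K(\X)$ we can enumerate the graph of a cutting $s$ that fits $A$, together with the set $\words\setminus T(A,s)$. If we are also given a cutting $s_0$ that avoids $A$, along with the characteristic function of its domain, then we can make $s$ extend $s_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each $n$, a point of $A$ lies in only one of $F^s_{n,0}$ and $F^s_{n,1}$. As $\delta(u)\in A\cap F^s(u)$, a path $u$ is therefore determined by $\delta(u)$. So the surjection $\delta:[T(A,s)]\to A$ of Lemma~\ref{lem:delta} is a bijection.

(2) Take $s_0=\emptyset$ if none is given, and let $s$ agree with $s_0$ on $\dom(s_0)$. For every other $n$, run the tests $A\subseteq\{d_n\ne\rho\}$ in parallel for all rationals $\rho\in[r_n,2r_n]$. Let $s(n)$ be the first $\rho$ to be accepted, and leave $s(n)$ undefined if there is none. Then $s$ avoids $A$. If $A$ is finite, then for each $n$ only finitely many $\rho$ fail the test, so $s$ is total.

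We can compute $X\setminus F^s_{n,0}\in\Op(\X)$ without knowing whether $s(n)$ is defined: start with $\{d_n>2r_n\}$, and add $\{d_n>s(n)\}$ if and when $s(n)$ appears. For $X\setminus F^s_{n,1}$, start with $\{d_n<r_n\}$ and add $\{d_n<s(n)\}$. Taking finite unions, we compute $X\setminus F^s(w)\in\Op(\X)$ for every word $w$. The name of $A$ now recognizes $A\subseteq X\setminus F^s(w)$, which says that $w\notin T(A,s)$.
\end{proof}

\section{Main result}\label{sec:main}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
For every computable metric space $\X$, and in particular for every computably compact one, both $\K(\X)\setminus\{\emptyset\}$ and $\K(\X)$ have faithful $\T^\omega$-representations.
\end{theorem}

\begin{proof}
For non-empty compact $A$, let
\[
\psi(p)=A\quad\text{iff}\quad p\text{ is a code of }T(A,s)\text{ for some cutting $s$ that fits }A.
\]
By Lemmas~\ref{lem:code}(2) and~\ref{lem:delta}, the right-hand side implies
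\begin{equation}\label{eq:psi}
[p]=[T(A,s)]\subseteq\dom(\delta)\qquad\text{and}\qquad A=\delta([p]).
\end{equation}
So $\psi$ is a well-defined partial function.

\medskip\noindent
(i) \emph{$\psi$ is a $\T^\omega$-representation of $\K(\X)\setminus\{\emptyset\}$.}
From a standard name of $A$, Lemmas~\ref{lem:fit}(2) and~\ref{lem:code}(1) compute some $p$ with $\psi(p)=A$.

Conversely, let $p\in\dom(\psi)$ and $U\in\Op(\X)$ be given. As $\delta$ is computable, we have a procedure that recognizes $\delta(u)\in U$ for $u\in\dom(\delta)$. Enumerate all words on which this procedure accepts without reading further, and all words $w(1-i)$ with $p(w)=i\in\{0,1\}$. Every $u\notin[p]$ has an enumerated prefix, while $u\in[p]$ has one iff $\delta(u)\in U$. By \eqref{eq:psi} and the compactness of $\Cantor$, we thus have $\psi(p)\subseteq U$ iff, for some $m$, every word of length $m$ has an enumerated prefix. This can be recognized.

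\medskip
In (ii) and (iii), let $p$ be a code of $T(A,s)$, where $s$ fits $A$.

\medskip\noindent
(ii) \emph{$\psi$ is hereditary.}
If $p\preceq q\in\dom(\psi)$, then $[q]\subseteq[p]$, so $\psi(q)\subseteq A$ by \eqref{eq:psi}. Conversely, let $B\subseteq A$ be non-empty and compact. As $s$ avoids $B$, Lemma~\ref{lem:fit}(2) extends it to a cutting $t$ that fits $B$. By \eqref{eq:mono}, $T(B,t)\subseteq T(A,s)$. So Lemma~\ref{lem:code}(1) and (3) give a code $q\succeq p$ of $T(B,t)$, and $\psi(q)=B$.

\medskip\noindent
(iii) \emph{$\psi$ is faithful.}
Let $A$ be finite. Lemmas~\ref{lem:fit}(1) and~\ref{lem:code}(2) give (F1). For (F2), let $p\preceq q\in\Cantor$. Then $[q]=\{u\}$ for a path $u$ of $T(A,s)$, and $q$ is a code of the tree of prefixes of $u$. Put $x=\delta(u)$, so that $x\in A\cap F^s(u)$. Then $s$ fits $\{x\}$, and $u$ is a path of $T(\{x\},s)$. By Lemma~\ref{lem:fit}(1) it is the only one. Hence $T(\{x\},s)$ is the tree of prefixes of $u$, and $\psi(q)=\{x\}$.

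\medskip\noindent
(iv) \emph{The empty set.}
Let $\widehat\psi$ be as in Definition~\ref{def:faithful}; we check that it is a $\T^\omega$-representation of $\K(\X)$. The first algorithm in (i) outputs some $p\in\T^\omega$ even for $A=\emptyset$. We put one more entry in front of $p$, and write $0$ there if we recognize $A\subseteq\emptyset$. Conversely, to recognize $\widehat\psi(ap)\subseteq U$, we run the second algorithm in (i) on $p$ and $U$, and also accept as soon as $a$ turns out to be a digit.
\end{proof}

\subsection{Effectivity of the construction}

All algorithms above access $\X$ only through the reals $d(\alpha(i),\alpha(j))$. So, as in \cite{pt}, the representation is obtained uniformly from the space. Heredity is effective as well.

\begin{observation}
Let $p\in\dom(\psi)$. Relative to an oracle that depends only on $p$, the restriction of $\psi$ to $\{q\in\dom(\psi)\mid p\preceq q\}$ is computably equivalent to the standard representation of the non-empty compact subsets of $\psi(p)$.
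\end{observation}

\begin{proof}
One translation is given by step (i). Step (ii) computes the other from an oracle that contains $s$ and $p$, and that decides where $s$ is undefined and where $p$ is $\bot$.
\end{proof}

No faithful representation for the Hilbert cube can do without such an oracle. By a theorem of \name{Miller} \cite{miller}, there is a point $x\in[0,1]^\omega$ whose Cauchy names have no least Turing degree. A name $p$ of $\{x\}$ is a binary sequence by (F1), it is the only name above itself, and it computes a Cauchy name of $x$. Hence it cannot be computable from every Cauchy name of $x$.

\section{Application to finite closed choice}\label{sec:choice}

Let $\mathrm{C}_{\X,\sharp<\infty}$ be the problem of finding a point in a non-empty finite set $A\subseteq X$, given $X\setminus A\in\Op(\X)$. In \cite[Section~6]{pt}, the main theorem is used to reduce this problem to its version for Cantor space. Section~\ref{sec:cuts} already suffices for that. Here $\le_{\mathrm{sW}}$ denotes strong Weihrauch reducibility: instances are translated computably, and solutions are translated back computably without access to the instance.

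\begin{corollary}
If $\X$ is a computably compact computable metric space, then
\[
\mathrm{C}_{\X,\sharp<\infty}\le_{\mathrm{sW}}\mathrm{C}_{\Cantor,\sharp<\infty}
\]
by a reduction that preserves the number of solutions.
\end{corollary}

\begin{proof}
Computable compactness lets us recognize $(X\setminus A)\cup U=X$, so we obtain $A\in\K(\X)$. Lemma~\ref{lem:fit} yields the complement of $[T(A,s)]$ as an open subset of $\Cantor$, where $|[T(A,s)]|=|A|$. By Lemma~\ref{lem:delta}, the computable map $\delta$ sends every element of $[T(A,s)]$ to a point of $A$.
\end{proof}

Since cardinality is preserved, this one reduction also handles sets of exactly $n$ and of at most $n$ points for all $n$ simultaneously, which gives \cite[Proposition~1.9]{lp}.

\end{document}
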